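\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stm}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}

\begin{document}
\title{$G$-Manifolds with Invariant Stein Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Eliashberg's topological characterization of Stein manifolds to finite group actions, with antiholomorphic symmetries allowed. An invariant almost complex structure is equivariantly homotopic to a Stein structure if and only if some invariant exhausting Morse function obeys the Andreotti--Frankel index bound on every complex fixed submanifold. As for the trivial group, real dimension four has to be excluded. For compact manifolds with boundary the criterion becomes a connectivity condition on orbit type strata.
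\end{abstract}

\section{Introduction}

Let a finite group $G$ act smoothly on a manifold $M^{2n}$ without boundary, $n\geqslant1$. Fix a homomorphism $s:G\to\{\pm1\}$ and denote its kernel by $G_+$. An almost complex structure $J$ on $M$ is called {\it invariant} if $g_*J=s(g)J$ for all $g\in G$. Thus $G_+=G$ corresponds to holomorphic actions, and $G=\Z/2$, $G_+=1$ to real structures. An invariant $J$ is an {\it invariant Stein structure} if:
\begin{enumerate}
\item $J$ is integrable, and
\item $M$ carries a strictly plurisubharmonic exhausting function.
\end{enumerate}
By \cite{grauert}, these conditions say that $(M,J)$ is a Stein manifold.

A strictly plurisubharmonic Morse function has no critical points of index greater than $n$ (\cite{af}). Eliashberg \cite{el} proved that for $n\ne2$ this is the only obstruction to deforming an almost complex structure into a Stein one. It is natural to ask the same in the presence of symmetry: which smooth actions admit an invariant Stein structure, and in which homotopy classes? We answer this question below.

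A connected component of a fixed point set $M^H$ with $H\subset G_+$ will be called a {\it complex fixed component}. It is a closed almost complex submanifold. The components of $M$ itself are included, as $H$ may be trivial. We say that an invariant exhausting Morse function $f$ has {\it small indices} if, for every complex fixed component $F$, all indices of $f|_F$ are at most $\dim_\C F$.

\stm{Theorem 1}{Let $J$ be an invariant almost complex structure on $M$, and suppose that no complex fixed component has complex dimension $2$. Then $J$ is homotopic through invariant almost complex structures to a Stein structure if and only if $M$ admits an invariant exhausting Morse function $f$ with small indices.

The ``if'' part also holds when components of complex dimension $2$ are present, provided that the restriction of $f$ to each of them has indices at most $1$.}

For integrable $J$ it is enough to shrink the manifold.

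\stm{Theorem 2}{Let $J$ and $f$ be as in the ``if'' part of Theorem 1, with $J$ integrable. Then there is a smooth family of equivariant open embeddings $h_t:M\to M$, $t\in[0,1]$, such that $h_0=\mathrm{id}$ and $h_1(M)$ is Stein.}

Now let $M$ be the interior of a compact $G$-manifold $P$ with boundary, carrying an invariant $J$. A {\it stratum} is a connected component of the set of points of $P$ whose stabilizer equals a given subgroup $H$. It is {\it complex} if $H\subset G_+$. In this setting Morse functions can be removed from the criterion.

\stm{Theorem 3}{Suppose that no complex fixed component has complex dimension $2$. Then $J|_M$ is homotopic through invariant almost complex structures to a Stein structure if and only if, for every complex stratum $S$, the pair $(S,S\cap\partial P)$ is $(\dim_\C S-1)$-connected.}

\stm{Theorem 4}{Suppose in addition that $G_+=G$ and that no fixed component has real codimension $2$ in another one. Then $J|_M$ is homotopic through invariant almost complex structures to a Stein structure if and only if every fixed component of $M$, taken by itself and without the group action, admits some Stein structure.}

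\section{Remarks and examples}

For the trivial group, Theorem 1 is Eliashberg's theorem (\cite{el}; see also \cite{ce}), and Theorem 2 is its ambient version (\cite{fs}, \cite{gompf}). Equivariant Oka theory (\cite{hk}, \cite{kls}) starts from a given Stein manifold with an action and does not address existence. The recent theorem of Qian and Tang \cite{qt} produces complex structures on all open almost complex manifolds, but involves no group. We know of no earlier criterion for the existence of an invariant Stein structure, even for involutions.

We shall use two non-equivariant ingredients of Eliashberg's proof. A disc is {\it attached} to a domain $W$ if it is embedded, meets $W$ exactly along its boundary, and is transverse to $\partial W$.

\stm{Theorem 2.1 (\cite{el}; \cite{fs}, Lemma 3.1)}{Let $W$ be a compact domain with strongly pseudoconvex boundary in an almost complex manifold $(F^{2m},J)$. Let $D$ be a $k$-disc attached to $W$, where $1\leqslant k\leqslant m$ and $(k,m)\ne(2,2)$. Then $D$ is isotopic, through attached discs inside any given neighbourhood of $D$, to a totally real disc satisfying $J(T_pD)\subset T_p\partial W$ for all $p\in\partial D$.}

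Write points of $\C^n=\C^k\oplus\C^{n-k}$ as $(x+iy,w)$. Let $D^k$ be the unit disc in $\R^k\subset\C^k$, with boundary $S^{k-1}$, and put
$$
q=1-|x|^2+2|y|^2+2|w|^2,\qquad Q=\{q\leqslant0\}.
$$
The function $q$ is strictly plurisubharmonic.

\stm{Theorem 2.2 (\cite{el}, \S3; \cite{fk}; \cite{fs}, \S2)}{Let $1\leqslant k\leqslant n$ and let $U$ be a neighbourhood of $D^k$ in $\C^n$. There is a smooth positive non-decreasing function $h$ such that the domain
$$
L=\{|y|^2+|w|^2\leqslant h(|x|^2)\}
$$
is strongly pseudoconvex, contains $Q\cup D^k$, and coincides with $Q$ outside a compact subset of $U$.}

Theorem 3 also relies on the following result.

\stm{Theorem 2.3 (\cite{wall})}{Let $X$ be a compact connected manifold whose boundary is the union of two compact manifolds $\partial_-X$ and $\partial_+X$ meeting along their common boundary. If $(X,\partial_+X)$ is $r$-connected and $r\leqslant\dim X-4$, then $X$ has a handle decomposition based on $\partial_+X$ without handles of index $\leqslant r$.}

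The handles of the function $f$ in Theorem 1 cannot in general be made into Stein handles. Let $\Z/3$ act on $\C^3$ by scalars and take $f=-|z_1|^2+|z_2|^2+|z_3|^2$ near the origin. This is compatible with small indices. But all invariant real quadratic forms are Hermitian here, so every invariant strictly plurisubharmonic function has a local minimum at the origin. For this reason our proof begins by cutting each handle into pieces whose cores lie in single strata.

Three examples show that the hypotheses are needed.

{\it Dimension four.} Let $\Z/2$ act on $\C P^1\times\C\times\C$ by a sign on the last factor. There is an invariant exhausting Morse function with small indices. However, the fixed set $S^2\times\R^2$ has no Stein structure, by the adjunction inequality (\cite{lm}; see \cite{fs}, \S1).

{\it Codimension two.} Let $n\geqslant4$. By \cite{giffen}, there is a smooth action of a group of odd prime order on $S^{2n}$ whose fixed set is a knotted $S^{2n-2}$. Remove a small invariant open ball centred at a fixed point. The remaining manifold $P$ and its fixed set are discs, so both have Stein interiors. Since $P$ is equivariantly contractible, it has an invariant almost complex structure. If $\Int P$ had an invariant Stein structure, then by Theorem 3 the knot complement would have the homotopy groups of a circle in degrees $\leqslant n-1$. The knot would then be trivial by \cite{levine}. So Theorem 4 fails without its codimension hypothesis.

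{\it Infinite groups.} Take two balls in $\C^3$ with the scalar circle action. Join them along free orbits by a handle $S^1\times D^1\times D^4$, respecting orientations. The complex structure extends to an invariant almost complex structure $J$, and the interior has an invariant exhausting Morse--Bott function with indices $0,0,1$. For an invariant complex structure in the class of $J$, all weights at the two fixed points are positive, so invariant holomorphic functions are constant. On a Stein manifold one could average a holomorphic function separating the two fixed points. Hence Theorem 1 does not extend as stated to compact Lie groups, and we do not treat them.

\section{Proof of theorem 1}

We begin with the ``only if'' part. Given an invariant Stein structure, average a strictly plurisubharmonic exhausting function over $G$. Holomorphic and antiholomorphic maps both preserve plurisubharmonicity. By the density of invariant Morse functions (\cite{was}), a locally finite sum of small perturbations makes the average Morse. Its restriction to a complex fixed component is again a strictly plurisubharmonic Morse function, so it has small indices by \cite{af}. The rest of this section proves the ``if'' part, together with Theorem 2.

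\subsection{Notations}

We write $G_p$ for the stabilizer of $p$, and $M_H=\{p:G_p=H\}$. This is an open subset of $M^H$. A {\it $G$-domain} is a compact invariant submanifold of full dimension with smooth boundary. It may be empty.

Let $W\subset\Int W_1$ be $G$-domains. We say that $W_1$ arises from $W$ by a {\it simple handle} of type $H$ and index $k$ if there is a $k$-disc $D\subset M_H$, the {\it core}, such that:
\begin{enumerate}
\item $D$ is attached to $W$;
\item the translates $gD$, $gH\in G/H$, are pairwise disjoint;
\item $W_1$ is an invariant regular neighbourhood of $W\cup GD$.
\end{enumerate}
In other words, one attaches $G\times_H(D^k\times B)$, where $B$ is a ball in a representation of $H$, rounds the corners and adds a collar. We also allow $D=\emptyset$, in which case only a collar is added.

We use the following standard consequence of equivariant isotopy extension and of the uniqueness of invariant collars and tubular neighbourhoods (\cite{bredon}, Ch.~VI). Let $C\subset\Int W$ be compact and invariant. If the pair $(W,GD)$ is changed by an equivariant isotopy away from $C$, then any regular neighbourhoods of the old and the new pair are related by an equivariant isotopy with compact support in $M\setminus C$.

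A simple handle is {\it admissible} in each of these cases:
\begin{itemize}
\item $D=\emptyset$;
\item $H\not\subset G_+$;
\item $H\subset G_+$, $k\leqslant m$ and $(k,m)\ne(2,2)$, where $m$ is the complex dimension of $M^H$ along $D$.
\end{itemize}
An {\it admissible decomposition} of $M$ is a sequence of $G$-domains $\emptyset=M_0\subset M_1\subset\ldots$ with union $M$, each arising from the previous one by an admissible handle.

A {\it Stein $G$-domain} in $(M,J)$ is a triple $(W,\rho,c)$ as follows. The structure $J$ is integrable near the $G$-domain $W$. The function $\rho$ is invariant and strictly plurisubharmonic on a neighbourhood of $W$, the number $c$ is a regular value, $W=\{\rho\leqslant c\}$ and $\partial W=\{\rho=c\}$.

\subsection{Reduction to simple handles}

A critical point $p$ of an invariant Morse function is {\it special} if $G_p$ acts trivially on the negative space of the Hessian, taken with respect to an invariant metric. Functions with only special critical points were studied by Mayer \cite{mayer}. We need to obtain one while controlling the indices.

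\stm{Lemma 3.1}{For every invariant exhausting Morse function $f$ there is another one, $f'$, all of whose critical points are special, with the following property. For each subgroup $K$ and each component $F$ of $M^K$, every index of $f'|_F$ is bounded by some index of $f|_F$.}

$\Box$ Let $p$ be a critical point that is not special, and let $H=G_p$. By the equivariant Morse lemma (\cite{was}), there are $H$-linear coordinates $(v,w)\in V\oplus V'$ near $p$ in which
$$
f=f(p)-|v|^2+|w|^2 .
$$
Write $v=v_0+v_1$, with $v_0\in V^H$ and $v_1\perp V^H$. Choose a function $\beta$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put $u(v)=2\beta(|v|/\eps)|v_1|^2$.

The function $-|v|^2+u$ equals $-|v_0|^2+|v_1|^2$ near the origin, and equals $-|v_0|^2$ on $V^H$. So its other critical points form a compact set disjoint from $V^H$. Perturb $u$ invariantly near this set to make them nondegenerate (\cite{was}).

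Now replace $f$ by $f+\chi(|w|)u(v)$, where $\chi$ is a fixed cutoff function equal to $1$ near $0$, and do the same at all translates of $p$. Since $u=O(\eps^2)$, for small $\eps$ the derivative in $w$ vanishes only at $w=0$. Thus the new function is Morse, and $p$ has become special.

There are finitely many other critical points in the chart. Each has $v_1\ne0$, so its stabilizer is a proper subgroup of $H$. At all critical points in the chart the Hessian is positive definite on $V'$. If such a point is fixed by $K$, it lies in the same component of $M^K$ as $p$. Its index on $M^K$ is at most $\dim V^K$, which is the old index of $f|_{M^K}$ at $p$.

Repeat the construction at the new points that are not special. The stabilizers decrease, so near each original critical orbit the process stops after finitely many steps. The changes can be made locally finite and uniformly bounded, so the resulting function is exhausting. $\Box$

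\stm{Corollary 3.2}{Under the hypotheses of the ``if'' part of Theorem 1, $M$ has an admissible decomposition.}

$\Box$ Take $f'$ from Lemma 3.1 and perturb it so that distinct critical orbits have distinct values. Passing the orbit of a special point with stabilizer $H$ attaches a simple handle of type $H$ (\cite{was}). Its index equals the index of $f'|_{M^H}$ at that point, so the handle is admissible. If there are only finitely many critical points, complete the sequence with collars. $\Box$

\subsection{Holomorphic charts along a core}

Fix a Stein $G$-domain $(W,\rho,c)$ and the core $D\ne\emptyset$ of an admissible handle of type $H$ and index $k$. Let $O$ be an $H$-invariant neighbourhood of $D$ whose translates $gO$, $gH\in G/H$, are pairwise disjoint. All constructions below are $H$-equivariant and supported in $O$. They are then copied to the translates of $O$. For $k=0$ the conditions along $\partial D$ are empty.

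\stm{Lemma 3.3}{After an isotopy of $D$ through discs in $O\cap M^H$ attached to $W$, the core is totally real, and $d\rho(Jv)=0$ for all $v\in T_pD$, $p\in\partial D$.}

$\Box$ Assume $k\geqslant1$. If $H\subset G_+$, apply Theorem 2.1 in the component $F$ of $M^H$ containing $D$. The domain $W\cap F$ is compact and strongly pseudoconvex, since the gradient of $\rho$ for an invariant metric is tangent to $F$.

Otherwise choose $g\in H\setminus G_+$. For $v\in TM^H$ we have $g_*v=v$ and $g_*Jv=-Jv$. Hence $M^H$ is totally real, and the invariance of $\rho$ gives $d\rho(Jv)=0$. No isotopy is needed. $\Box$

From now on $D$ has these properties. By an {\it $H$-module} we mean a Hermitian space on which $H\cap G_+$ acts by unitary operators and the other elements of $H$ by antiunitary ones. The space $\C^k$ is made an $H$-module by letting these elements act by the identity and by conjugation respectively. For any $H$-module $N\cong\C^{n-k}$, the function $q$ and the domains $Q$ and $L$ of Section 2 are $H$-invariant in $\C^k\oplus N$.

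\stm{Lemma 3.4}{There are an $H$-module $N$ and an equivariant diffeomorphism $\Phi_0$ from a neighbourhood of $D^k$ in $\C^k\oplus N$ onto an open subset of $O$, such that:
\begin{enumerate}
\item $\Phi_0(D^k)=D$;
\item $d\Phi_0$ is complex linear at the points of $\R^k$;
\item $\rho\circ\Phi_0$ and $c+q$ have the same $1$-jet along $S^{k-1}$.
\end{enumerate}}

$\Box$ Parametrize $D$ by a totally real embedding $\gamma$ of a slightly larger disc in $\R^k$ into $M^H$. Choose it so that the radial derivative of $\rho\circ\gamma$ equals $-2$ along $S^{k-1}$.

The complex subbundle $TD\oplus JTD$ is $H$-invariant. Along $\partial D$ it is transverse to the complex tangent bundle $\xi$ of $\partial W$, which is also invariant. So along $\partial D$ it has an invariant complex complement contained in $\xi$. Complements form an affine space, so by a partition of unity and averaging this one extends to an invariant complex complement $\nu$ over the whole disc.

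The disc is contractible and $H$ acts trivially on it. Radial parallel transport for an invariant Hermitian connection therefore identifies $\nu$ equivariantly with a product bundle whose fibre is an $H$-module $N$. We obtain equivariant complex linear isomorphisms
$$
\Lambda_x:\C^k\oplus N\to T_{\gamma(x)}M
$$
extending $d\gamma_x$. Put $\Phi_0(x+iy,w)=\exp_{\gamma(x)}\Lambda_x(iy,w)$, using an invariant metric. This gives 1 and 2.

For $x\in S^{k-1}$, the form $d\rho\circ\Lambda_x$ vanishes on $T_xS^{k-1}$. It vanishes on $i\R^k$ by Lemma 3.3, and on $N$ because $\nu\subset\xi$. It takes the value $-2$ on the radial vector. So it equals $dq$, which gives 3. $\Box$

\stm{Lemma 3.5}{There exist:
\begin{enumerate}
\item an equivariant diffeomorphism $\tau$ of $M$, supported in $GO$ and arbitrarily $C^2$-close to the identity;
\item a homotopy $J_t$ of invariant almost complex structures with $J_0=J$, supported in $GO$, constant near $\tau(W)$, and constant everywhere if $J$ is integrable;
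\item an $H$-equivariant diffeomorphism $\Phi$ from a neighbourhood of $D^k$ onto an open subset of $O$, holomorphic for $J_1$, which has the same $1$-jet along $D^k$ as $\tau\circ\Phi_0$.
\end{enumerate}}

$\Box$ If $J$ is integrable, let $A\subset\R^k$ be a closed disc slightly larger than $D^k$. Otherwise let $A$ be a closed annulus around $S^{k-1}$, so thin that $J$ is integrable near $\gamma(A)$; it is empty if $k=0$. We call two $1$-jets {\it close} if their values and first derivatives are $C^2$-close as functions of $x$.

{\it Step 1: a holomorphic chart near $A$.} Choose a real form $N_\R$ of $N$, not necessarily invariant. Near $\gamma(A)$ the manifolds $M$ and $M^H$ are real analytic. We approximate the restriction of $\Phi_0$ to a neighbourhood of $A$ in $\R^k\oplus N_\R$ by a real analytic map $a$ that sends $\R^k$ into $M^H$.

To do so, embed a neighbourhood of $\gamma(A)$ analytically in a Euclidean space (\cite{grauert}). Let $r$ and $r_H$ be local analytic retractions onto it and onto its part in $M^H$. For a polynomial approximation $b$ of the restriction, put
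$$
a(x,u)=r\bigl(b(x,u)-b(x,0)+r_H(b(x,0))\bigr).
$$

Let $\Phi_1$ be the complexification of $a$, defined near $A$. Both $d\Phi_1$ and $d\Phi_0$ are complex linear along $A$. So the $1$-jets of $\Phi_1$ and $\Phi_0$ along $A$ are close, and $\Phi_1$ is biholomorphic near $A$.

{\it Step 2: averaging.} As in Cartan's linearization argument, put
$$
\Psi(p)=\frac1{|H|}\sum_{g\in H}g^{-1}\Phi_1^{-1}(gp).
$$
This is defined near $a(A)$, because $a(A)$ is fixed pointwise by $H$. Each summand is holomorphic, since $g$ has the same type, holomorphic or antiholomorphic, on $M$ and on $\C^k\oplus N$. The map $\Psi$ is equivariant, and $\Psi(a(x,0))=x$. Since $\Phi_0$ is equivariant, averaging preserves closeness to its $1$-jet. So $\Phi_2=\Psi^{-1}$ is an equivariant holomorphic chart near $A$ with $1$-jet close to that of $\Phi_0$.

If $J$ is integrable, put $\Phi=\Phi_2$. Otherwise put
$$
\Phi=\Phi_0\circ\bigl(\mathrm{id}+\chi(x)(\Phi_0^{-1}\Phi_2-\mathrm{id})\bigr),
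$$
where $\chi$ is a fixed cutoff function supported in $\Int A$ and equal to $1$ near $S^{k-1}$. In both cases $\Phi$ is an equivariant chart near a fixed disc slightly larger than $D^k$. It is holomorphic near $S^{k-1}$, and its $1$-jet along that disc is close to that of $\Phi_0$.

{\it Step 3: the map $\tau$.} With $v=(iy,w)$, write
$$
\Phi_0^{-1}\Phi(x+v)=x+v+\alpha(x)+\beta(x)v+O(|v|^2).
$$
In the chart $\Phi_0$ define $\tau=\mathrm{id}+\zeta\cdot(\alpha+\beta v)$, where $\zeta$ is a fixed invariant cutoff function equal to $1$ near $D^k$. This map is equivariant and $C^2$-close to the identity. The maps $\tau\Phi_0$ and $\Phi$ have the same $1$-jet along $D^k$.

{\it Step 4: the homotopy.} Let $J'$ be the image under $\Phi$ of the standard complex structure. It is close to $J$ along $\tau(D)=\Phi(D^k)$, and equal to $J$ near $\tau(\partial D)$. If $J$ is integrable then $J'=J$.

The equivariant endomorphism $R=\frac12(1-J'J)$ is close to $1$ near $\tau(D)$ and satisfies $RJ=J'R$. Put
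$$
R_t=1+t\kappa(R-1),\qquad J_t=R_tJR_t^{-1},
$$
where $\kappa$ is an invariant cutoff function equal to $1$ near $\tau(D)$, with small support. Then $J_1=J'$ near $\tau(D)$, and $J_t=J$ wherever $J'=J$. Since $\tau(D)$ meets $\tau(W)$ only in $\tau(\partial D)$, the homotopy is constant near $\tau(W)$. $\Box$

\subsection{Attaching a handle}

The next lemma is an invariant form of a standard interpolation of plurisubharmonic functions (compare \cite{ce}, Ch.~3).

\stm{Lemma 3.6}{Let $\varphi_0,\varphi_1$ be $H$-invariant strictly plurisubharmonic functions near $S^{k-1}\subset\C^k\oplus N$ with the same $1$-jet along $S^{k-1}$. There is an invariant function $\chi$ with values in $[0,1]$, equal to $1$ near $S^{k-1}$ and supported arbitrarily near it, such that $\varphi_0+\chi(\varphi_1-\varphi_0)$ is strictly plurisubharmonic and arbitrarily $C^1$-close to $\varphi_0$.}

$\Box$ Let $r$ be the distance to $S^{k-1}$ and put $u=\varphi_1-\varphi_0$. Then $u=O(r^2)$ and $du=O(r)$. Take $\chi=\beta(\eps\log(r/\eps))$, where $\beta$ equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. The function $\chi$ vanishes for $r\geqslant\eps$. Its first derivatives are $O(\eps/r)$ and its second derivatives are $O(\eps/r^2)$. Hence $\chi u$ has $C^1$-norm $O(\eps)$, and
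$$
dd^c(\varphi_0+\chi u)=(1-\chi)\,dd^c\varphi_0+\chi\,dd^c\varphi_1+O(\eps).
$$
This form is positive for small $\eps$. $\Box$

\stm{Proposition 3.7}{Let $(W,\rho,c)$ be a Stein $G$-domain, and let $W_1$ arise from $W$ by an admissible handle. Let $0<\delta<1$ and $C=\{\rho\leqslant c-\delta\}$. Then there are a homotopy $J_t$ of invariant almost complex structures with $J_0=J$ and an equivariant isotopy $\theta_t$ with $\theta_0=\mathrm{id}$, both compactly supported in $M\setminus C$, and a Stein $G$-domain $(W',\rho',c')$ for $J_1$, such that
$$
W'=\theta_1(W_1),\qquad c'\geqslant c+1,
$$
$$
\rho'=\rho\ \text{ near }C,\qquad \rho'>c-\delta\ \text{ on }W'\setminus C.
$$
If $J$ is integrable, then $J_t=J$.}

$\Box$ We first construct $W'$, with strongly pseudoconvex boundary, and an invariant strictly plurisubharmonic function $\psi$ near $W'$. We require that $\psi=\rho$ near $C$ and $\psi>c-\delta$ on $W'\setminus C$. If the core is empty, take $W'=W$ and $\psi=\rho$.

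Otherwise choose $O\subset\Int W_1$ so small that $\rho>c-\delta/2$ on $O$ wherever $\rho$ is defined. Apply Lemmas 3.3--3.5, and replace $(W,\rho,D)$ by $(\tau(W),\rho\circ\tau^{-1},\tau(D))$. As $\tau$ is $C^2$-close to the identity, this is a change by an equivariant isotopy, and $\rho$ remains strictly plurisubharmonic. Now $\Phi$ is a holomorphic chart for $J_1$, and $\rho\circ\Phi$ has the same $1$-jet as $c+q$ along $S^{k-1}$.

By Lemma 3.6 we may change $\rho$ so that $\rho\circ\Phi=c+q$ near $S^{k-1}$. The change is $C^1$-small, so along the linear path from the old function to the new one the sublevel set $W$ moves by an isotopy. The core stays attached during this isotopy. Indeed, the $1$-jet along $S^{k-1}$ does not change, and both functions being interpolated exceed $c$ on $\Int D^k$ near $S^{k-1}$.

For a small invariant neighbourhood $U$ of $D^k$ we now have
$$
W\cap\Phi(U)=\Phi(Q\cap U).
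$$
So $\rho$ and the translates of $(c+q)\circ\Phi^{-1}$ fit together into an invariant strictly plurisubharmonic function $\psi$ on an invariant neighbourhood of $W\cup GD$. Shrink $U$ so that $\Phi(U)$ lies in this neighbourhood. Take $L$ from Theorem 2.2, or a small round ball if $k=0$, and put
$$
W'=W\cup G\cdot\Phi(L\cap U).
$$
This is a $G$-domain with strongly pseudoconvex boundary. Our changes of $\rho$ were small and supported in $GO$, and $\psi>c$ on $W'\setminus W$. So $\psi$ has the required properties.

The domain $W'$ is $W$ together with a thin tube around $GD$, with rounded corners. Indeed, the gradient field of $q$ is transverse to $\partial L$, because $h'\geqslant0$. Adding a collar to $W'$ gives a regular neighbourhood of $W\cup GD$. The pair $(W,GD)$ has been changed only by isotopies in $GO$, so the fact recalled in 3.1 provides $\theta_t$.

It remains to define $\rho'$. Let $e$ be an invariant defining function of $W'$. For large $a$, the function $\sigma=\exp(ae)-1$ is strictly plurisubharmonic on an invariant two-sided collar of $\partial W'$ that is disjoint from $C$. Choose $c'\geqslant c+1$ with $c'>\psi+1$ on $W'$. Then choose $b$ so large that $c'+b\sigma<\psi-1$ at the inner end of the collar.

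Define $\rho'$ on the collar as a regularized maximum of $\psi$ and $c'+b\sigma$, with smoothing parameter less than $1/2$. Put $\rho'=\psi$ further inside. Then $\rho'\geqslant\psi$ everywhere, $\rho'=c'+b\sigma$ near $\partial W'$, and $\rho'<c'$ in $\Int W'$. So $(W',\rho',c')$ is the required Stein $G$-domain. $\Box$

\subsection{Proof of the main theorem}

We show that $J$ is homotopic to an invariant Stein structure whenever $M$ has an admissible decomposition $M_0\subset M_1\subset\ldots$ By Corollary 3.2 this proves Theorem 1.

We construct invariant structures $J^{(j)}$ for which $(M_j,\rho_j,c_j)$ is a Stein $G$-domain, starting from $J^{(0)}=J$, $M_0=\emptyset$ and $c_0=0$. Given the $j$-th one, choose $\delta_j\in(0,1)$ so small that $C_j=\{\rho_j\leqslant c_j-\delta_j\}$ contains $M_{j-1}$; here $M_{-1}=\emptyset$. Apply Proposition 3.7 to $M_j\subset M_{j+1}$ and put
$$
J^{(j+1)}=\theta_1^*J_1,\qquad \rho_{j+1}=\rho'\circ\theta_1,\qquad c_{j+1}=c'.
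$$
The path $\theta_t^*J_t$ joins $J^{(j)}$ to $J^{(j+1)}$ and is constant near $C_j$. Also $\rho_{j+1}=\rho_j$ near $C_j$.

The sets $C_j$ increase and exhaust $M$. Run the paths one after another on intervals accumulating at $t=1$. On each compact set the resulting path is eventually constant. So it is a homotopy from $J$ to an invariant integrable structure $J^{(\infty)}$.

The functions $\rho_j$ stabilize to a function $\varphi$ that is strictly plurisubharmonic for $J^{(\infty)}$. On $C_{j+1}\setminus C_j$ we have $\varphi>c_j-1\geqslant j-1$. Hence $\varphi$ is exhausting and $J^{(\infty)}$ is Stein. This proves Theorem 1.

If $J$ is integrable, then every $J^{(j)}$ is integrable and all the homotopies $J_t$ are constant. So $J^{(j)}$ is the pull-back of $J$ by the composition of the first $j$ diffeomorphisms $\theta_1$. These compositions, and the isotopies between them, stabilize on each compact set. They give a family of equivariant open embeddings $h_t$ with $h_0=\mathrm{id}$ and $h_1^*J=J^{(\infty)}$. This proves Theorem 2.

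\section{Proof of theorems 3 and 4}

For a stratum $S$ of $P$ we write $\partial S=S\cap\partial P$. We use the same notation for fixed components and their open subsets.

\stm{Lemma 4.1}{If $M=\Int P$ has an invariant Stein structure, then $(S,\partial S)$ is $(m-1)$-connected for every complex stratum $S$ of complex dimension $m$.}

$\Box$ The beginning of Section 3 and Lemma 3.1 give an invariant exhausting Morse function $f$ with small indices and special critical points. No restriction on dimensions is needed for this. Consider a complete invariant gradient flow of $f$. It preserves stabilizers. The stable manifold of a special point $p$ lies in $M^{G_p}$, and hence in the stratum of $p$. So $S$ meets only stable manifolds of critical points lying in $S$, and these have dimension at most $m$.

Choose an invariant collar $E$ of $\partial P$ and a regular value $b$ such that $\{f\geqslant b\}\subset E$. Let $u:(D^j,S^{j-1})\to(S,\partial S)$ with $j\leqslant m-1$. Push $u$ slightly along the collar into $M$, so that $f>b$ on $u(S^{j-1})$.

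Since $j+m<2m$, a small perturbation in $S$ makes $u$ disjoint from the stable manifolds of the finitely many critical points below $b$. The flow then carries $u(D^j)$ into $S\cap\{f>b\}\subset S\cap E$, and the boundary sphere stays in this set throughout. Finally, $S\cap E$ deformation retracts onto $\partial S$. $\Box$

\stm{Lemma 4.2}{If $P$ satisfies the dimension hypothesis and the connectivity condition of Theorem 3, then $M$ has an admissible decomposition.}

$\Box$ Let $S_1,\ldots,S_l$ be the $G$-orbits of strata, listed in order of non-decreasing dimension. Taking invariant tubular neighbourhoods in this order gives the standard filtration (\cite{davis})
$$
\emptyset=P_0\subset P_1\subset\ldots\subset P_l=P.
$$
Here $X_i=\overline{S_i\setminus P_{i-1}}$ is a compact manifold with corners. Its boundary consists of $\partial_-X_i=X_i\cap P_{i-1}$ and $\partial_+X_i=X_i\cap\partial P$. The manifold $P_i$ is obtained from $P_{i-1}$ by attaching the normal disc bundle of $X_i$ along its part over $\partial_-X_i$. The inclusion $(X_i,\partial_+X_i)\subset(S_i,\partial S_i)$ is a homotopy equivalence of pairs.

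The map $X_i\to X_i/G$ is a covering. Take any handle decomposition of $X_i/G$ based on $\partial_-X_i/G$. The preimage of each handle is $G/H$ times that handle, and the normal bundle is equivariantly trivial over each component. So each handle gives a simple handle of the same index for $P$.

If the strata in $S_i$ are not complex, these handles are admissible. Suppose that they are complex of dimension $m$. The pair $(X_i/G,\partial_+X_i/G)$ is $(m-1)$-connected, since this property passes to quotients by coverings. We need a decomposition based on $\partial_-X_i/G$ with all indices at most $m$.

For $m\geqslant3$, apply Theorem 2.3 with $r=m-1\leqslant2m-4$ and pass to the dual decomposition. For $m=1$, the connected surface $X_i/G$ has nonempty $\partial_+$, so no $2$-handles are needed. The case $m=0$ is trivial, and $m=2$ is excluded.

Thus, after rounding corners, $P$ is built from finitely many admissible handles. Adding collars gives an admissible decomposition of its interior. $\Box$

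Lemmas 4.1 and 4.2, together with 3.5, prove Theorem 3.

We turn to Theorem 4. Its ``only if'' part holds because closed complex submanifolds of Stein manifolds are Stein. For the converse, let $F$ be a fixed component of $P$ of complex dimension $m$. Lemma 4.1, applied to $F$ with the trivial group, shows that $(F,\partial F)$ is $(m-1)$-connected. By Theorem 3 it remains to prove the following.

\stm{Lemma 4.3}{Under the hypotheses of Theorem 4, suppose that $(F,\partial F)$ is $(\dim_\C F-1)$-connected for every fixed component $F$ of $P$. Then the same holds for every stratum.}

$\Box$ Let $S$ be a stratum of complex dimension $m$, and let $F$ be the fixed component in which it is open. All fixed components have even dimension, so $S$ is obtained from $F$ by removing finitely many strata of smaller dimension. By hypothesis they have real codimension at least $4$. We use induction on $m$. If $m\leqslant1$, then $S=F$. So let $m\geqslant3$. Then $\partial F$ is connected and $\pi_1(\partial F)\cong\pi_1(F)=:\pi$.

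Remove the smaller strata one at a time, in order of non-decreasing dimension. Consider one step $F'=F''\setminus S'$, where $S'$ is a closed submanifold of $F''$ of complex codimension $d\geqslant2$. Assume that $(F'',\partial F'')$ is $(m-1)$-connected. By general position, the removal changes neither $\pi_0$ nor $\pi_1$ of the manifold or of its boundary.

Take homology with coefficients in $\Z\pi$. The normal bundle of $S'$ is complex, and $(S',\partial S')$ is $(m-d-1)$-connected by induction. So the Thom isomorphism gives
$$
H_j(F'',F'\cup\partial F'')\cong H_{j-2d}(S',\partial S')=0\quad\text{for } j\leqslant m+d-1.
$$
Excision and the sequence of the triple $(F'',F'\cup\partial F'',\partial F'')$ give an exact sequence
$$
H_{j+1}(F'',F'\cup\partial F'')\to H_j(F',\partial F')\to H_j(F'',\partial F'').
$$
Both outer groups vanish for $j\leqslant m-1$. By the relative Hurewicz theorem in the universal covers, $(F',\partial F')$ is $(m-1)$-connected. After the last step $F'=S$. $\Box$

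\end{document}
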